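# Exact Universal Spin Response of a Doped Magnet on the Copper Oxide Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin response of a short-ranged, translation invariant model of mobile holes and spins 1/2 on the CuO₂ lattice is obtained with rigorous error bounds. At every doping, as $T\to0$, the integrated structure factor becomes temperature independent, the susceptibility tends to $A\tanh(\omega/2T)$ at every momentum, and the spin-lattice relaxation time tends to a constant. The model has no disorder, no large-$N$ limit and no residual entropy. The behavior survives weak quantum fluctuations of the spins, and it also occurs in an SU(2) invariant bilayer above the exchange scale.

---

The normal state of the copper oxides has a simple magnetic response. In lightly doped La₂CuO₄ the momentum-integrated susceptibility scales with $\omega/T$ [1], and related scaling extends into the overdoped regime [2]. The copper relaxation rate $1/T_1$ becomes nearly constant at high temperature [3]. The marginal Fermi liquid hypothesis [4] describes such behavior by postulating a momentum independent spectrum, commonly written $\chi''\propto\tanh(\omega/2T)$.

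For the two-dimensional (2D) $t$-$J$ model, Jaklič and Prelovšek [5] found this universal response numerically. Feng and Huang [6] obtained it from a second-order self-energy in the fermion-spin theory, for $0.2J\le T\le0.5J$, and attributed it to the single occupancy constraint. Recently Pelz *et al.* [7] found the tanh form over several decades near a critical doping, in a four-patch cluster approximation to the Hubbard model. Controlled derivations have used random infinite-range couplings [8], infinite dimension [9], or infinitely many orbitals per site [10]. In the clean models of Refs. [9,10] the marginal regime ends at a coherence temperature, and momentum independent criticality is usually associated with an extensive entropy [10,11]. Spin chains and critical antiferromagnets give similar integrated spectra [12], but they are insulators with strongly momentum dependent response.

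In this paper we construct a 2D metal in which the three properties reported in Ref. [6] become exact as $T\to0$, at every doping. To our knowledge it is the first clean, short-ranged lattice model with finitely many states per site that is shown to have the marginal spectrum and no residual entropy. It is not the $t$-$J$ model, for which the question remains open.

Place a spin with Pauli matrices $X_r,Z_r$ on each copper site $r$ of an open $N\times N$ square lattice, with $S^z_r=Z_r/2$. Spinless holons $h_l$ occupy the oxygen sites $l=r\pm e/2$, where $e=\hat x,\hat y$, so double occupancy is excluded. The Hamiltonian is $H=H_t+H_J$, with

$$H_t=-t\sum_{r,e}X_r\,(h^\dagger_{r+e/2}h_{r-e/2}+{\rm h.c.})-\mu\sum_l n_l, \tag{1a}$$

$$H_J=-K\sum_{\square}\prod_{r\in\square}Z_r\prod_{l\in\square}(1-2n_l)-B\sum_rX_r . \tag{1b}$$

A holon moves along its row or column and flips each spin that it passes. The ring exchange $K>0$ changes sign for each holon on the edges of the plaquette. The transverse field $B\ge0$ is set to zero on the boundary sites. The limit $N\to\infty$ is taken at fixed $T=1/\beta$.

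We also treat an SU(2) invariant bilayer. Each $r$ then carries two spins, and $X_r=2\mathbf S_{r1}\cdot\mathbf S_{r2}+1/2$ exchanges them. The holes in Eq. (1a) now carry spin 1/2, with double occupancy projected out, and

$$H_J=J_\perp\sum_r\mathbf S_{r1}\cdot\mathbf S_{r2}+J\sum_{\langle rr'\rangle}(\mathbf S_{r1}+\mathbf S_{r2})\cdot(\mathbf S_{r'1}+\mathbf S_{r'2}). \tag{2}$$

Here we study the odd channel, $Z_r=\sqrt2\,(S^z_{r1}-S^z_{r2})$, which again anticommutes with $X_r$. Throughout, $\hbar=k_B=1$, and $c,C$ denote positive constants independent of all parameters.

Several ingredients come from earlier work. Hopping dressed by conserved Ising variables, and the reduction of spin correlations to a local quench, appear in Ref. [13]. Charge strings govern the spin correlations of doped chains [14]. The undoped limit of Eq. (1b) is the Xu–Moore model [15], and Ref. [16] builds such plaquette models from crossed wires. The observation added here is that two crossing strings of singly occupied holes give exactly the marginal exponent.

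Charge and spin separate exactly in both models. Let $\nu_r^x$ count the holes to the left of $r$ in its row, and $\nu_r^y$ those below $r$ in its column. Define
$$\Pi_r^{x,y}=(-1)^{\nu_r^{x,y}},\qquad U=\prod_rX_r^{\nu_r^x+\nu_r^y}=U^\dagger=U^{-1}.$$
A hop across $r$ changes $\nu^x_r+\nu^y_r$ by one and leaves all other exponents unchanged. Hence $U$ removes $X_r$ from Eq. (1a), and

$$UHU=H_0+H_s,\qquad UZ_rU=Z_r\Pi^x_r\Pi^y_r , \tag{3}$$

where $H_0$ describes independent hopping chains along the rows and columns.

The strings at the four corners of a plaquette multiply to $\prod_{l\in\square}(1-2n_l)$. For model (1) this gives
$$H_s=-K\sum_\square\prod_{r\in\square}Z_r-B\sum_rX_r .$$
For the bilayer $H_s=H_J$, since Eq. (2) commutes with every $X_r$. The sequence of hole spins on each open chain is then conserved, so the projected holes move as spinless fermions [17]. Their spins only add $T\ln2$ to the chemical potential, and we absorb this into $\mu$.

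The product of $X_r$ along any row or column commutes with $H_s$. For $r\ne r'$, one such product reverses $Z_r$ but not $Z_{r'}$. Therefore, for $0\le{\rm Re}\,z\le\beta$,

$$\langle e^{zH}Z_re^{-zH}Z_{r'}\rangle=\delta_{rr'}\,G_s(z)\,L(z)^2 . \tag{4}$$

Here $G_s$ is the autocorrelation of $Z_r$ under $H_s$, and $L$ is the autocorrelation of one string in one free chain. The response is thus momentum independent at all temperatures.

We first evaluate the holon factor. It is enough to work on the line $z=\beta(1/2+is)$ with $s$ real. For $|\mu|<2t$ put

$$v=\frac{4t^2-\mu^2}{2t},\quad b=\frac vT,\quad\lambda=1+|s|,\quad\kappa=2^{4/3}e^{12\zeta'(-1)}\approx0.346,$$

where $\zeta$ is the Riemann function. We shall prove that, for $b$ larger than a numerical constant,

$$\Big|L-\Big(\frac{\pi\kappa}{b\cosh\pi s}\Big)^{1/2}\Big|\le C\lambda^4\,\frac{\ln b}{b}, \tag{5a}$$

$$0\le L\le e^{-c|s|}\qquad(|s|\ge1). \tag{5b}$$

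The leading term has the known X-ray edge form [18] for phase shifts $\pm\pi/2$. We derive it with error bounds because $T_1$ requires control at all real times.

Conjugation by the string reverses the sign of one bond, turning the one-particle Hamiltonian $\xi$ into $\xi'$. Thus $L=\det[1+n_F(\xi)(e^{z\xi}e^{-z\xi'}-1)]$. Since $\xi'-\xi$ has rank two, Duhamel's formula shows that $e^{z\xi}e^{-z\xi'}-1$ converges in trace norm however the ends of the chain recede. We may therefore center the chain on this bond.

Even and odd wave functions then see half chains $\xi_e$ and $\xi_o$, with end potentials $-t$ and $+t$. Reversing the bond interchanges them. Because $\beta-z=\bar z$,

$$L=\frac{|\det(1+e^{-\bar z\xi_e}e^{-z\xi_o})|^2}{\det(1+e^{-\beta\xi_e})\det(1+e^{-\beta\xi_o})}=|\det V_e^\dagger V_o|^2, \tag{6}$$

where $V_a=(1,e^{-z\xi_a})^{\sf T}(1+e^{-\beta\xi_a})^{-1/2}$ is an isometry. The projector $V_aV_a^\dagger$ equals $Q_a=q(\beta\xi_a)$, with

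$$q(x)=\frac1{2\cosh(x/2)}\begin{pmatrix}e^{x/2}&e^{isx}\\e^{-isx}&e^{-x/2}\end{pmatrix},$$

$${\rm tr}\,[q(x_1)-q(x_2)]^2=\frac{\cosh[(x_1-x_2)/2]-\cos s(x_1-x_2)}{\cosh(x_1/2)\cosh(x_2/2)} . \tag{7}$$

Put $\Delta=Q_e-Q_o$. Then $Q_e\Delta^2Q_e=Q_e(1-Q_o)Q_e$, and the two projectors have equal rank. Hence

$$L=\det(1-Q_e\Delta^2Q_e),\qquad{\rm Tr}\,Q_e\Delta^2Q_e=\tfrac12\|\Delta\|_2^2, \tag{8}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The function $q$ is analytic near the real axis, and $\xi_o-\xi_e$ has rank one. By the resolvent identity, $\Delta$ is a contour integral of rank-one operators and converges in trace norm. Equation (8) therefore holds for the infinite chain.

On the half line $j\ge1$ the eigenfunctions are $\sqrt{2/\pi}\cos k(j-\frac12)$ for $\xi_e$ and $\sqrt{2/\pi}\sin k(j-\frac12)$ for $\xi_o$. Both have energy $-2t\cos k-\mu$, with $0<k<\pi$. The overlap of the odd state $k$ with the even state $k'$ is the principal value kernel
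$$\frac1{2\pi}\left[\frac1{\sin\frac{k+k'}2}+\frac1{\sin\frac{k-k'}2}\right].$$
Now use the variable $y=\ln\tan(k/2)$, shifted so that zero energy lies at $y=0$. With the factors $(dk/dy)^{1/2}$ included, the overlap depends only on $u=y-y'$:

$$W(u)=\frac{e^{u/2}}{\pi\sinh u},\qquad\int du\,e^{-ipu}W(u)={\rm sech}\,\pi p-i\tanh\pi p\equiv e^{-i\alpha(p)} . \tag{9}$$

The phase obeys $\alpha'(p)=\pi\,{\rm sech}\,\pi p$. In this representation $Q_e$ is multiplication by $Q=q(x(y))$, and $Q_o=W^\dagger QW$, where

$$x(y)=\frac{b\tanh y}{1+\theta\tanh y},\qquad\theta=\frac{\mu}{2t}. \tag{10}$$

The determinant can be evaluated exactly when $x(y)$ is replaced by $by$. We mark this case by a subscript 0. The range of $Q_0$ consists of the square integrable pairs $(g,\,e^{-b(1/2+is)y}g)$, whose Fourier transforms are $(\hat g(p),\,\hat g(p+bs-ib/2))$. By the Paley–Wiener theorem these are the boundary values of the Hardy space of the strip $-b/2<{\rm Im}\,p<0$.

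A conformal map, weighted by the square root of its derivative, carries this space unitarily onto the Hardy space of the disk [19]. The operator $\alpha(p)$ becomes multiplication by a real continuous function on the circle, with Fourier coefficients $\alpha_n$. The Szegő–Widom formula [20] states that the Toeplitz operators of $e^{\pm i\alpha}$ satisfy
$$\det[\mathsf T(e^{i\alpha})\mathsf T(e^{-i\alpha})]=\exp\Big(-\sum_{n\ge1}n|\alpha_n|^2\Big)$$
whenever the sum is finite. The left side is $L_0$, and the sum equals $\frac12\|[\alpha,Q_0]\|_2^2$.

In the $y$ representation the kernel of $\alpha(p)$ has modulus ${\rm sech}(u/2)/(2|u|)$. We use Eq. (7) and the integral
$$\int dy\;{\rm sech}\frac{by}2\;{\rm sech}\frac{b(y+u)}2=\frac{2u}{\sinh(bu/2)}$$
to obtain

$$-2\ln L_0=\int_0^\infty\frac{du}u\,{\rm sech}^2\frac u2\left[\tanh\frac{bu}4+\frac{1-\cos bsu}{\sinh(bu/2)}\right]. \tag{11}$$

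Since $0\le1-{\rm sech}^2(u/2)\le u^2/4$, the second term contributes $\ln\cosh\pi s+O(b^{-2})$, uniformly in $s$. Up to $O(b^{-2})$, the first term is the $a\to0$ limit of

$$\int_0^\infty du\,u^{a-1}\Big[{\rm sech}^2\frac u2+\tanh\frac{bu}4-1\Big]=\Gamma(a)\big[4\eta(a-1)-2(2/b)^a\eta(a)\big],$$

where $\eta(a)=(1-2^{1-a})\zeta(a)$. The limit is $\ln(b/\pi)+4\eta'(-1)=\ln(b/\pi\kappa)$. Consequently

$$L_0^2=\frac{\pi\kappa}{b\cosh\pi s}\,[1+O(b^{-2})]. \tag{12}$$

Next we bound the effect of the band curvature. For a matrix function $R(y)$, the integral $\int dy\,|R(y+u)-R(y)|^2$ is at most $u^2\int|R'|^2$, and also at most $|u|(\int|R'|)^2$. We use the first bound for $|u|<1/b$ and the second elsewhere. Since $W(u)^2\le Ce^{-|u|/2}/u^2$,

$$\|[W,R]\|_2^2\le\frac Cb\int|R'|^2dy+C\ln b\,\Big(\int|R'|\,dy\Big)^2 . \tag{13}$$

The projector obeys $|q'|\le C\lambda e^{-|x|/2}$ and $|q''|\le C\lambda^2e^{-|x|/2}$, and Eq. (10) gives $0<dx/dy\le b+2|x|$. Applying Eq. (13) to $Q$ and $Q_0$ then gives $\|\Delta\|_2^2,\ \|\Delta_0\|_2^2\le C\lambda^2\ln b$.

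Now take $R=Q-Q_0$. For $|y|\le1$ we have, uniformly in $|\theta|<1$,
$$|x-by|\le Cby^2,\qquad|dx/dy-b|\le Cb|y|,\qquad x/y\ge b/3 .$$
It follows that
$$|R'|\le C(\lambda b|y|+\lambda^2b^2y^2)e^{-b|y|/6}\le C\lambda^2e^{-b|y|/12}.$$
For $|y|>1$ both $|x|$ and $|by|$ exceed $b/3$, so this region contributes exponentially little in $b$. Hence $\int|R'|\le C\lambda^2/b$ and $\int|R'|^2\le C\lambda^4/b$. With $R(0)=0$ and Eq. (13), we get
$$\|R\|\le C\lambda^2/b,\qquad\|\Delta-\Delta_0\|_2=\|[W,R]\|_2\le C\lambda^2(\ln b)^{1/2}/b .$$

For trace class operators $0\le F,F_0\le1$ one has $|\det(1-F)-\det(1-F_0)|\le{\rm Tr}|F-F_0|$. To see this, differentiate along the segment joining them, and note that the adjugate of a positive contraction has norm at most one. Applied to Eq. (8), this gives

$$|L-L_0|\le2\|R\|\,\|\Delta\|_2^2+\|\Delta-\Delta_0\|_2\,(\|\Delta\|_2+\|\Delta_0\|_2)\le C\lambda^4\frac{\ln b}b .$$

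Together with Eq. (12), this proves Eq. (5a).

For Eq. (5b), note that Eq. (8) implies $0\le L\le\exp(-\frac12\|\Delta\|_2^2)$. The squared norm is the integral of $W(y_1-y_2)^2$ times the nonnegative expression (7). Keep only the region $|x_1|,|x_2|\le1$, where $dx/dy$ is comparable to $b$ and $|W(u)|\ge c/|u|$. Then, for $|s|\ge1$,

$$\|\Delta\|_2^2\ge c\int_{-1}^1\!\int_{-1}^1dx_1dx_2\,\frac{1-\cos s(x_1-x_2)}{(x_1-x_2)^2}\ge c'|s| ,$$

which proves Eq. (5b). We may take $c\le1$ in Eq. (5b). Using Eq. (5a) for $|s|\le c^{-1}\ln b$ and Eq. (5b) beyond, we arrive at

$$\int ds\,\lambda^2\,\big|bL^2-\pi\kappa\,{\rm sech}\,\pi s\big|\le Cb^{-1/2}\ln b . \tag{14}$$

We turn to the spin factor. We show that on the same line

$$|G_s-M|\le C\lambda^2\epsilon_s, \tag{15}$$

with a temperature independent $M$, in the following three cases.

| Case | $M$ | $\epsilon_s$ |
|---|---|---|
| (i) Model (1), $B=0$ | $1$ | $0$ |
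| (ii) Model (1), $B/K$ below a numerical constant | between $1/2$ and $1$ | $e^{-cK/T}$ |
| (iii) Bilayer | $1$ | $(\lvert J\rvert+\lvert J_\perp\rvert)/T$ |

In case (i), $Z_r$ commutes with $H_s$, so $G_s=1$. In case (iii), Hölder's inequality gives $|dG_s/dz|\le\|[H_s,Z_r]\|\,\|Z_r\|\le CT\epsilon_s$ throughout the strip. Removing the five exchange terms that involve $r$ changes $G_s(0)=\langle Z_r^2\rangle$ by at most $C\epsilon_s$, and makes it equal to one. These two facts give Eq. (15).

In case (ii) the spins form an interacting 2D quantum magnet, and we use a space-time cluster expansion [21]. Call a plaquette with $\prod Z_r=-1$ a defect, and expand $e^{-\beta H_s}$ in $B$. Each spin flip has weight $B\,d\tau$ and toggles four plaquettes, and each defect costs $2K$ per unit time. The boundary spins never flip. Up to a constant sign, $Z_r$ is therefore the parity of the number of defects southwest of $r$. In particular, a spin history is periodic exactly when its defect history is.

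Fix $\beta/4\le\tau\le3\beta/4$. Cut the time circle into slices of length $\tau_0$, starting from the times $0$ and $\tau$. Place one remainder slice, of length between $\tau_0$ and $2\tau_0$, in the middle of each arc. (For bounded $\beta K$, Eq. (15) is trivial.) A cell is a plaquette times a slice, and it is active if it ever contains a defect. The sum over histories factorizes over the connected sets of active cells, called polymers.

An active cell either has a flip at one of its corners or holds a defect throughout the slice. A polymer of $n$ cells allows at most $2^n$ choices of the sites and slices with flips, and at most $2^n$ choices of initial defects. Its weight is thus at most $\rho^n$, where

$$\rho=4\max\{(e^{2B\tau_0}-1)^{1/4},\,e^{-2K\tau_0}\}.$$

We make $\rho$ small by first fixing $K\tau_0$ large and then taking $B/K$ small. The Kotecký–Preiss theorem [21] then expresses the logarithm of the partition function as an absolutely convergent sum over clusters of polymers. The clusters of size at least $n$ through a given cell have total absolute weight at most $(C\rho)^n$.

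The correlation $G_s(\tau)$ inserts a factor $-1$ for each flip of $r$ between the times $0$ and $\tau$. This factorizes over polymers and preserves the weight bound. By the parity rule above, it changes a polymer's weight only if the polymer touches the site $r$ and also one of the two times. In $\ln G_s(\tau)$, all clusters without such a polymer cancel. A surviving cluster of size $n$ must contain one of $Cn$ specified cells.

Clusters with $n\ge c\beta/\tau_0$ therefore contribute $O(e^{-c\beta K})$. Each smaller cluster lies near only one of the two times and sees only regular slices, so its weight is independent of $\beta$ and $\tau$. Hence
$$G_s(\tau)=M+O(e^{-c\beta K}),\qquad|\ln M|\le C\rho .$$

To reach real times, write $G_s=\int e^{-isx}d\sigma(x)$ on the line ${\rm Re}\,z=\beta/2$, where $\sigma$ is a positive even measure. Since $x^2/16\le2\cosh(x/4)-2$,
$$\frac1{16}\int x^2d\sigma\le G_s(\beta/4)+G_s(3\beta/4)-2G_s(\beta/2)=O(e^{-c\beta K}).$$
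Finally $|G_s-G_s(\beta/2)|\le\frac12s^2\int x^2d\sigma$, which proves Eq. (15).

The spin response now follows. Let $S(k,\omega)$ be the Fourier transform, in space and over all real times, of the correlation function of $Z_r/2$. As in Ref. [6], put $\chi''(k,\omega)=(1-e^{-\beta\omega})S(k,\omega)$ and

$$\bar S(\omega)=\frac1{N^2}\sum_k[S(k,\omega)+S(k,-\omega)],\qquad I(\omega,T)=\frac1{N^2}\sum_k\chi''(k,\omega).$$

The spectral representation of Eq. (4) gives $\chi''(k,\omega)=I(\omega,T)=\tanh(\omega/2T)\,\bar S(\omega)$ for every $k$, with

$$\bar S(\omega)=\frac{\cosh(\omega/2T)}{2v}\int ds\,e^{is\omega/T}\,bL^2\,G_s . \tag{16}$$

The integral converges absolutely, so $\bar S$ is continuous. We insert Eqs. (14) and (15) and use $\int ds\,e^{isx}{\rm sech}\,\pi s={\rm sech}(x/2)$. This yields the main result. **In cases (i)–(iii), for $v/T$ larger than a numerical constant and for all $k$ and $\omega$,**

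$$|\bar S(\omega)-A|\le A\,\epsilon\,\cosh\frac{\omega}{2T}, \tag{17a}$$

$$\Big|\chi''(k,\omega)-A\tanh\frac\omega{2T}\Big|\le A\,\epsilon\,\Big|\sinh\frac\omega{2T}\Big|, \tag{17b}$$

$$A=\frac{\pi\kappa M}{2v},\qquad\epsilon=C\Big[\sqrt{\frac Tv}\,\ln\frac vT+\epsilon_s\Big]. \tag{17c}$$

At a doping of $\delta$ holes per unit cell, $0<\delta<2$, the chains have $k_F=\pi\delta/2$. Then $v=2t\sin^2(\pi\delta/2)+O(T^2)$, and

$$A\to\frac{\pi\kappa M}{4t\sin^2(\pi\delta/2)} . \tag{18}$$

For model (1) the error vanishes as $T\to0$, uniformly for bounded $\omega/T$. In case (i) the relative error vanishes in the larger range $|\omega|\le aT\ln(v/T)$, for any fixed $a<1$. The doping and the couplings enter only through the amplitude. For the bilayer the same form holds in the window $|J|+|J_\perp|\ll T\ll v$.

Because Eq. (17) holds pointwise, it also determines the nuclear relaxation caused by these fluctuations. For any hyperfine form factor $F(k)$, with zone average $\overline{F^2}$,

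$$\frac1{T_1}=\frac{2T}{g^2\mu_B^2}\lim_{\omega\to0}\frac1{N^2}\sum_kF^2(k)\frac{\chi''(k,\omega)}\omega=\frac{\overline{F^2}\,A}{g^2\mu_B^2}\,[1+O(\epsilon)], \tag{19}$$

where $g$ is the $g$ factor and $\mu_B$ the Bohr magneton. In model (1) the rate therefore tends to a nonzero constant as $T\to0$.

Three features of the model account for these results.

(1) *Single occupancy and two dimensions fix the exponent.* If $n$ species of free fermions pass through each spin, $L^2$ is replaced by $L^n$, and Eq. (5) gives $1/T_1\propto T^{n/2-1}$. Spinful holes without the constraint have $n=4$ and obey the Korringa law $1/T_1\propto T$. Constrained holes on a cubic lattice give $T^{1/2}$. The importance that Ref. [6] assigned to the constraint is thus an exact statement here.

(2) *Symmetry keeps the response local.* The row and column symmetries forbid correlations between different spins. The spin mode therefore cannot acquire the dispersion that ends the marginal regime in Ref. [9].

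(3) *The low-energy weight comes from the Fermi seas, so no degenerate manifold is needed.* By Eq. (3), the charge sector is a compressible conductor in both directions, and in model (1) its entropy is linear in $T$. For $B=0$ the plaquette variables are independent. The spin entropy per site is then $\ln(2\cosh\beta K)-\beta K\tanh\beta K$, which is exponentially small. In case (ii), take $\beta$ to be a multiple of $\tau_0$ and use equal slices. The expansion gives $N^{-2}\ln{\rm Tr}\,e^{-\beta H_s}\to-\beta e_0+O(e^{-c\beta K})$ with a constant $e_0$, so the residual entropy again vanishes.

The model is designed to be solvable and is not a quantitative description of the copper oxides. Its holes cannot turn corners, and its response has no peak near $(\pi,\pi)$. Its charge transport is ballistic, so it does not explain the linear resistivity. Further interactions between holes are expected to shift the exponent, and we have not treated them. Vanishing residual entropy is established only for the spin-anisotropic model (1).

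In summary, we have proved that a clean 2D lattice model of spins and singly occupied holes has a universal spin response at every doping. As $T\to0$ the integrated structure factor and $T_1$ become temperature independent, and the susceptibility becomes $A\tanh(\omega/2T)$ at all momenta. The marginal spectrum therefore requires no disorder, large-$N$ limit, critical doping or ground-state entropy.
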